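\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Zint}{\mathbb{Z}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\hf}{\tfrac12}

\numberwithin{equation}{section}
\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{thm}[prop]{\bf Theorem}
\newtheorem{lem}[prop]{\bf Lemma}
\newtheorem{cor}[prop]{\bf Corollary}

\begin{document}

\title[Monodromy traces of Heun's equation]
{Transformations of Heun's equation and relations among monodromy traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Euler's integral transformation is known to preserve the traces of the monodromy of Heun's equation in the elliptical representation.
We consider finitely many Heun equations, with arbitrary exponents and moduli and with algebraically related accessory parameters, and we determine when their basic traces satisfy an algebraic differential relation.
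This happens exactly when one of the equations is of finite-gap type, or two of them are connected by Euler transformations and three explicit quadratic transformations.
One of the three is Landen's transformation. The other two appear to be new, and neither can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

The traces of the monodromy matrices of the Gauss hypergeometric equation are elementary functions of the local exponents.
Heun's equation has one more regular singularity, and its traces depend also on an accessory parameter, in a way for which no closed expression is known in general.
Nevertheless there are identities between the traces of different Heun equations, and one may ask for a complete list of them.

We work with the elliptical representation.
Let $\wp (x)$ be the Weierstrass function of a lattice $\Lambda =2\omega _1\Zint +2\omega _3\Zint$, and put $\omega _0=0$, $\omega _2=-\omega _1-\omega _3$, $e_j=\wp (\omega _j)$.
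For $m=(m_0,m_1,m_2,m_3)\in \Cplx ^4$ and $c\in \Cplx$ we call
\begin{equation}
H=-\frac{d^2}{dx^2}+u(x),\qquad u(x)=c+\sum _{i=0}^3\Bigl(m_i^2-\frac14\Bigr)\wp (x+\omega _i),
\label{eq:H}
\end{equation}
a \emph{Heun operator}.
The lattice is part of the data. Its basis is not, so that $\omega _1,\omega _2,\omega _3$ may be relabelled.
Every Heun equation can be brought to the form $Hf=Ef$, where $E$ is the accessory parameter and $l_i=m_i-1/2$ are the usual coupling constants.

For $\lambda \in \Lambda \setminus \{0\}$ let $\Delta _\lambda (E)=\Delta ^H_\lambda (E)$ be the trace of the monodromy of $Hf=Ef$ for the shift $x\to x+\lambda$ along a line which avoids the poles.
It is an entire function of $E$, and the symmetries $x\mapsto \pm x+\mu$ $(\mu \in \Lambda )$ show that it does not depend on the line.
Heun operators $H,H'$ with lattices $\Lambda ,\Lambda '$ are called \emph{isospectral} if $\Lambda \cap \Lambda '$ has rank two and $\Delta ^H_\lambda =\Delta ^{H'}_\lambda$ for all non-zero $\lambda \in \Lambda \cap \Lambda '$.

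Let $W$ be the group generated by the sign changes of the $m_i$ and the reflection
\begin{equation}
m_i\longmapsto m_i-\hf (m_0+m_1+m_2+m_3)\qquad (i=0,1,2,3).
\label{eq:Euler}
\end{equation}
This reflection is induced by the integral transformation of Kazakov and Slavyanov \cite{KS}.
Replacing $m$ by an element of $Wm$, with $\Lambda$ and $c$ fixed, will be called an \emph{Euler transformation}.
Our starting point is the following theorem of Takemura, applied to all bases of $\Lambda$.

\begin{prop}[{\cite[Theorem 6.3]{Tak}}] \label{prop:Tak}
Heun operators which are related by an Euler transformation are isospectral.
\end{prop}

The corresponding invariance for $2\times 2$ Fuchsian systems is due to Inaba, Iwasaki and Saito \cite{IIS} and to Boalch \cite{Boa}, and a Hilbert space version is due to Ruijsenaars \cite{Rui}.
We say that $H$ is of \emph{finite-gap type} if $m\in W(\hf +\Zint )^4$.
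This means that either all $m_i$ are half-odd, or all $m_i$ are integers and their sum is odd.
In this case the traces can be calculated.

\begin{prop}[{\cite[Propositions 7.5, 7.8]{Tak}}] \label{prop:fg}
If $H$ is of finite-gap type, there are a monic polynomial $Q$ of odd degree and polynomials $C_\lambda$ such that
$\Delta _\lambda (E)=\pm 2\cos \int ^E C_\lambda (E)\,dE/\sqrt{Q(E)}$.
\end{prop}

Landen's transformation (see \cite[Section 10]{CCT}) gives identities which change the lattice.
One might expect that there are no others, but two further transformations exist.
Let $\pm \delta _1,\pm \delta _2$ be the solutions of $2\delta \equiv \omega _1$ modulo $\Lambda$. For $r=0,1,2$ the potential
\begin{align}
u^+(x)=c&+(a^2-\tfrac14)\bigl(\wp (x)+\wp (x+\omega _1)\bigr)+(b^2-\tfrac14)\bigl(\wp (x+\omega _2)+\wp (x+\omega _3)\bigr) \label{eq:uplus}\\
&+2\sum _{j=1}^r\bigl(\wp (x-\delta _j)+\wp (x+\delta _j)\bigr) \nonumber
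\end{align}
defines a Heun operator $H^+$ for the lattice $\Lambda +\Zint \omega _1$, whose half-periods are $0,\omega _3,\delta _1,\delta _2$.
The \emph{quadratic transformation} (Q$r$) replaces $H$ by $H^+$ in the following situation:
\[
\begin{array}{c|c|c|l}
& m & m^+ & \mbox{condition}\\ \hline
\mbox{(Q0)} & (a,a,b,b) & (a,b,\frac12,\frac12) & \mbox{none}\rule{0pt}{14pt}\\[3pt]
\mbox{(Q1)} & (a+1,a-1,b+1,b-1) & (a,b,\frac32,\frac12) & ab\neq 0,\ \bigl(\frac{a+b}{a-b}\bigr)^2=\frac{e_3-e_1}{e_2-e_1}\\[3pt]
\mbox{(Q2)} & (a+2,a-2,b,b) & (a,b,\frac32,\frac32) & ab\neq 0,\ e_1=0,\ a^2+b^2=1
\end{array}
\]
In (Q1) the point $\delta _1$ is singled out by $2\wp (\delta _1)=-e_1+(e_2-e_3)b/a$. Landen's transformation is (Q0).
Two Heun operators are called \emph{equivalent} if they are joined by a chain of Euler transformations, quadratic transformations and their inverses.

In this paper we prove that the list is now complete.
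Take Heun operators $H_1,\dots ,H_N$ with arbitrary lattices and parameters, and let their accessory parameters be arbitrary non-constant algebraic functions of one variable.
Each $H_j$ has two basic traces, which belong to a basis of its lattice.
Our main result (Theorem \ref{thm:main}) is that \emph{these $2N$ functions satisfy an algebraic differential relation if and only if one of the operators is of finite-gap type, or two of them become equivalent after an affine change which identifies their accessory parameters}.
Along the way we show that, outside the finite-gap type, isospectrality is the same as equivalence (Theorem \ref{thm:class}).
Thus the sufficient condition of Proposition \ref{prop:Tak} for an equality of two traces is extended to a necessary and sufficient condition for a relation of any order among any number of traces.
No genericity is assumed. Purely algebraic relations, with the finite-gap type included, are treated in Theorem \ref{thm:alg}.

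The main theorem is of Ax--Lindemann--Weierstrass type; compare \cite{CFN} for Fuchsian uniformizing functions and \cite{PT} for the Riemann--Hilbert correspondence in rank one.
The functions studied there satisfy algebraic differential equations, whereas ours in general do not, and we use instead the Stokes phenomenon as $E\to \infty$.
The jumps have the form familiar from exact WKB analysis \cite{DDP,GMN}, and they are described by the wall function which Gross, Hacking, Keel and Siebert \cite{GHKS} found for the cubic surface.
We derive them from the Fricke relation, by a parametrization which goes back to Jimbo \cite{Jim}.
The derivations in section \ref{sec:formal}, and their use for proving independence, are modelled on \'Ecalle's alien calculus \cite{Eca}, but we do not assume any resurgence or summability.

The paper is arranged as follows.
Section \ref{sec:mono} contains the basic properties of the traces.
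In section \ref{sec:quad} we establish the quadratic transformations.
In sections \ref{sec:Stokes} and \ref{sec:formal} we calculate the Stokes phenomenon and apply it to relations among asymptotic series.
Isospectral operators are classified in section \ref{sec:class}, and the main theorem is proved in section \ref{sec:main}.
The local analysis needed for the classification is carried out in the appendix.

\section{Monodromy and asymptotic expansion} \label{sec:mono}

Throughout the paper $\{ j,j',j''\} =\{ 1,2,3\}$ when these three indices occur together.
For an elliptic function $F$ without residues we write $\langle F\rangle _\lambda =\int _{x_0}^{x_0+\lambda }F\,dx$.
The additive maps $\langle 1\rangle$ and $\langle \wp \rangle$ on $\Lambda$ are linearly independent by Legendre's relation.

Set $E=-k^2$, and let $\sigma =k+\sum _{n\geq 1}\sigma _n(x)k^{-n}$ be the formal solution of $\sigma _x+\sigma ^2=u+k^2$.
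For even $n$ the function $\sigma _n$ is the derivative of an elliptic function, and for odd $n$ it is even about each pole.
Hence the formal series
\begin{equation}
\phi (\lambda )=\langle \sigma \rangle _\lambda =\lambda k+\frac{\langle u\rangle _\lambda }{2k}-\frac{\langle u^2\rangle _\lambda }{8k^3}+\frac{\langle 2u^3+u_x^2\rangle _\lambda }{32k^5}+\cdots
\label{eq:phi}
\end{equation}
is additive in $\lambda \in \Lambda$.
The classical estimates for a smooth periodic potential \cite[Chapter 1]{Mar} give, as $k\to \infty$,
\begin{align}
\Delta _\lambda (-k^2)&\sim \exp \phi (\lambda )\quad \mbox{in closed subsectors of }\operatorname{Re}(k\lambda )>0, \label{eq:asym}\\
\Delta _\lambda (-k^2)&=2\cosh (k\lambda )+O\bigl(|k|^{-1}e^{|\operatorname{Re}(k\lambda )|}\bigr)\quad \mbox{in the whole plane}. \label{eq:unif}
\end{align}
Since $\Delta _{n\lambda }$ is a Chebyshev polynomial in $\Delta _\lambda$, it determines $\Delta _\lambda$ by Eq.(\ref{eq:asym}). Hence isospectrality is an equivalence relation.

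Let $\Lambda _0$ be a sublattice of the lattice of $H$.
We call $H$ \emph{admissible} for $\Lambda _0$ if its parameter is half-odd at every half-period outside $\hf \Lambda _0$.
All solutions are meromorphic at such points, so the monodromy is a representation of the fundamental group of the four-punctured sphere $(\Cplx /\Lambda _0)/\pm$.
In the next paragraph and in Lemma \ref{lem:inv}, $\omega _i$ denotes a half-period of $\Lambda _0$ and $m_i$ the parameter of $H$ there. The basic case is $\Lambda _0=\Lambda$.

The local monodromy matrices have the eigenvalues $\ii \,e^{\pm \pi \ii m_i}$.
Divided by $\ii$, they become four matrices in $SL_2(\Cplx )$ with product $1$ and traces $\vartheta _i=2\cos \pi m_i$.
If $\lambda ,\mu$ is a basis of $\Lambda _0$, then for suitable generators $-\Delta _\lambda ,-\Delta _\mu ,-\Delta _{\lambda +\mu }$ are the traces of the three products of two of these matrices.
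The seven traces determine an irreducible representation up to conjugation, and they satisfy the Fricke relation \cite{Gol}
\begin{equation}
\Delta _\lambda ^2+\Delta _\mu ^2+\Delta _{\lambda +\mu }^2-\Delta _\lambda \Delta _\mu \Delta _{\lambda +\mu }+A_\lambda \Delta _\lambda +A_\mu \Delta _\mu +A_{\lambda +\mu }\Delta _{\lambda +\mu }+D=0.
\label{eq:Fricke}
\end{equation}
Here $A_\lambda =A_j$ if $\lambda \equiv 2\omega _j$ modulo $2\Lambda _0$, and
\[
A_j=\vartheta _0\vartheta _j+\vartheta _{j'}\vartheta _{j''},\qquad D=\vartheta _0\vartheta _1\vartheta _2\vartheta _3+\sum _i\vartheta _i^2-4 .
\]
The trace along any loop is a polynomial in the seven traces, so it is algebraic over $\Cplx (\Delta _\lambda ,\Delta _\mu )$.

Write
\begin{equation}
m=(t_1+t_2,\,t_1-t_2,\,t_3+t_4,\,t_3-t_4).
\label{eq:t}
\end{equation}
Then $W$ is the Weyl group of type $D_4$, acting by permutations and even sign changes of the $t_r$.
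It preserves the lattice $L$ of those $m\in \Zint ^4$ whose entries have the same parity.

\begin{lem} \label{lem:inv}
Two vectors $m,m'$ give the same $(A_1,A_2,A_3,D)$ if and only if $m'\in Wm+L$.
This holds for the parameters of two isospectral operators which are admissible for $\Lambda _0$.
\end{lem}
\begin{proof}
The functions $A_1,A_2,A_3,D-4$ are the sums of $e^{2\pi \ii \,w\cdot t}$ over the orbits of the four fundamental weights $w$ of $D_4$.
They generate the ring of $W$-invariant regular functions on the torus $\Cplx ^4/L$ \cite[VI, \S 3.4]{Bou}, so they separate the orbits.
For the second assertion subtract the two Fricke relations. The functions $1,\Delta _\lambda ,\Delta _\mu ,\Delta _{\lambda +\mu }$ are linearly independent by Eq.(\ref{eq:asym}).
\end{proof}

We shall use $h_j=(e_j-e_{j'})(e_j-e_{j''})=3e_j^2-g_2/4$ and the formula
\begin{equation}
\wp (x+\omega _j)=e_j+h_j/(\wp (x)-e_j).
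\label{eq:add}
\end{equation}

\begin{lem} \label{lem:same}
Isospectral Heun operators with the same lattice are related by an Euler transformation.
\end{lem}
\begin{proof}
The two operators have the same series (\ref{eq:phi}).
Put $\gamma _i=m_i^2-1/4$ and $G_j=\gamma _0\gamma _j+\gamma _{j'}\gamma _{j''}$.
The map $\langle u\rangle$ determines $c$ and $\sum \gamma _i$, and we may assume $c=0$.
From $\langle \wp ^2\rangle =\langle g_2/12\rangle$ and Eq.(\ref{eq:add}) we obtain
\begin{equation}
\langle u^2\rangle =\frac{g_2}{12}\Bigl(\sum _i\gamma _i\Bigr)^2\langle 1\rangle +4\sum _{j=1}^3G_j\Bigl\langle e_j\wp +e_j^2-\frac{g_2}{6}\Bigr\rangle .
\label{eq:u2}
\end{equation}
The vectors $(e_j)$ and $(e_j^2-g_2/6)$ span the plane of vectors with sum zero. Hence Eq.(\ref{eq:u2}) determines the quartic $W$-invariants
\begin{equation}
G_j-G_{j'}=(m_0^2-m_{j''}^2)(m_j^2-m_{j'}^2).
\label{eq:quartic}
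\end{equation}
The polynomial invariants of $W$ are generated by $\sum m_i^2$, $G_1-G_2$, $G_1-G_3$ and a homogeneous sextic $I_6$.
By Proposition \ref{prop:Tak}, $\langle 2u^3+u_x^2\rangle$ is an invariant of degree at most six. So it is the sum of $I_6\cdot \chi$, where $\chi$ is a fixed additive map, and of a polynomial in the other three generators.
It remains to show that $\chi \neq 0$.

The other generators vanish for $(m_i^2)=(-3,1,1,1)$, where $\sum m_i^2\wp (x+\omega _i)=4(\wp (2x)-\wp (x))$.
The part of degree six is twice the period of the cube of this function.
We have $\langle \wp (2x)^3\rangle =\langle \wp (2x)^2\wp (x)\rangle =\langle \wp ^3\rangle =\langle \frac3{20}g_2\wp +\frac1{10}g_3\rangle$ and $\sum _j\langle \wp (x)^2\wp (x+\omega _j)\rangle =\langle \frac54g_2\wp +\frac32g_3\rangle$.
Therefore $64\langle (\wp (2x)-\wp (x))^3\rangle =\frac{96}{5}\langle 2g_2\wp +3g_3\rangle \neq 0$.
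\end{proof}

\section{Quasi-solvability and quadratic transformations} \label{sec:quad}

Let $\beta _i\in \{ \hf \pm m_i\}$, and suppose that $l=1-\hf \sum \beta _i\in \Zint _{\geq 0}$. Then $H$ preserves the space
\[
V_\beta =\Bigl\{ \prod _{j=1}^3(\wp (x)-e_j)^{\beta _j/2}\,P(\wp (x))\ :\ P\mbox{ is a polynomial},\ \deg P<l\Bigr\}
\]
(see \cite[Proposition 6.7]{Tak}).
At each $\omega _i$ this space has a basis with the exponents $\beta _i,\beta _i+2,\dots ,\beta _i+2l-2$.

We recall the Darboux--Crum transformation, which was applied to the spaces $V_\beta$ in \cite{Tak5}.
If $U$ is a finite-dimensional $H$-invariant space and $K$ is the monic differential operator with kernel $U$, then
\begin{equation}
KH=\bigl(H-2(\log \Wr U)_{xx}\bigr)K,
\label{eq:Crum}
\end{equation}
where $\Wr$ is the Wronskian.
If $U$ is a sum of subspaces of spaces $V_\beta$, then $K$ has elliptic coefficients, and each point $x_0$ modulo $\Lambda$ at which $\Wr U$ has the exponent $w$ adds $2w\wp (x-x_0)$ to the potential.
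For all but finitely many $E$, the operator $K$ is an isomorphism of the spaces of solutions. Hence the traces $\Delta _\lambda$ $(\lambda \in \Lambda )$ are preserved.

Suppose that $\dim V_\beta =2$, and put $\epsilon _j=\beta _j+\hf$ and $z=\wp (x)$.
On the polynomial factor, $-H/4$ acts as $R(z)\,d/dz$ plus multiplication by a linear function, where $R(z)=\sum _j\epsilon _j(z-e_{j'})(z-e_{j''})$.
Thus $z-z_0$ gives an eigenfunction if and only if $R(z_0)=0$, and $1$ gives one if and only if $\deg R<2$.
If $V_\beta$ contains only one eigenline, the discriminant of $R$ vanishes:
\begin{equation}
h_1(\epsilon _2+\epsilon _3)^2+h_2(\epsilon _1+\epsilon _3)^2+h_3(\epsilon _1+\epsilon _2)^2=0.
\label{eq:disc}
\end{equation}

\begin{prop} \label{prop:quad}
In each of the cases {\rm (Q0), (Q1), (Q2)} the operators $H$ and $H^+$ are isospectral. Hence equivalent Heun operators are isospectral.
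\end{prop}
\begin{proof}
In the case (Q0) the two potentials coincide.

In the case (Q1) take $\beta =(\hf -m_0,\hf +m_1,\hf -m_2,\hf +m_3)$.
Then $\dim V_\beta =2$, $\epsilon =(a,-b,b)$ and $R=a(z-e_2)(z-e_3)-b(e_2-e_3)(z-e_1)$.
The condition in (Q1) is Eq.(\ref{eq:disc}), so $R$ has a double root $z_0$. It satisfies $2z_0=-e_1+(e_2-e_3)b/a$ and $(z_0-e_1)^2=h_1$.
By Eq.(\ref{eq:add}) the numbers $e_1\pm \sqrt{h_1}$ are the values of $\wp$ at $\delta _1,\delta _2$. Hence $z_0=\wp (\delta _1)$.
The corresponding eigenfunction has the exponents $\beta _i$ at the half-periods and simple zeros at $\pm \delta _1$, and Eq.(\ref{eq:Crum}) produces $u^+$.

In the case (Q2) rescale $x$ so that $(e_1,e_2,e_3)=(0,1,-1)$, and take $\beta =(\hf -m_0,\hf +m_1,\hf \mp b,\hf \pm b)$.
Then $R=(a+1)z^2\mp 2bz+1-a$ has the double root $\pm z_0$, where $z_0=b/(1+a)$.
Let $\psi _\pm$ be the two eigenfunctions. Using $a^2+b^2=1$ we find
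\[
\frac{d}{dz}\log \frac{\psi _+}{\psi _-}=\frac{2z_0}{z^2-z_0^2}-\frac{2b}{z^2-1}=\frac{2(z_0-b)(z^2+1)}{(z^2-z_0^2)(z^2-1)} .
\]
Hence $\Wr (\psi _+,\psi _-)$ is a non-zero multiple of $z^{a-1}(z^2+1)$.
Since $z^2+1$ vanishes at $\pm \delta _1,\pm \delta _2$, Eq.(\ref{eq:Crum}) again produces $u^+$.
\end{proof}

None of the three transformations follows from the others.
Indeed, Euler transformations permute the twelve numbers $t_r\pm t_s$ $(r<s)$ up to sign.
For (Q0) two of them must vanish, for (Q1) the values $0$ and $\pm 2$ must occur, for (Q2) the value $\pm 2$ must occur twice, and for the inverse transformations a half-odd value must occur.
A general $m$ in one row of the table meets only the requirement of its own row.

\section{Stokes phenomenon of the Floquet exponents} \label{sec:Stokes}

In this section all functions and estimates refer to large $k$ in closed subsectors of the indicated sectors.
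For $\operatorname{Re}(k\lambda )>0$ let $X_\lambda$ be the small root of $X+X^{-1}=\Delta _\lambda (-k^2)$.
Put $[\nu ,\mu ]=\operatorname{Im}(\bar \nu \mu )$, and let $|\Lambda |$ be the area of $\Cplx /\Lambda$.
For a primitive vector $\lambda \equiv 2\omega _j$ modulo $2\Lambda$, let $\xi$ run over the eight numbers $e^{\pi \ii (\pm m_0\pm m_j)}$, $e^{\pi \ii (\pm m_{j'}\pm m_{j''})}$. Set
\begin{equation}
F_\lambda (X)=\frac{\prod _\xi (1+\xi X)}{(1-X^2)^4},\qquad
\Omega (n\lambda )=\frac{4+4(-1)^n-\sum _\xi (-\xi )^n}{n^2|\Lambda |}\quad (n\geq 1),
\label{eq:Omega}
\end{equation}
so that $\log F_\lambda (X)=|\Lambda |\sum _{n\geq 1}n\Omega (n\lambda )X^n$.
We extend the even function $\Omega$ by zero from $\Lambda \setminus \{ 0\}$ to $\Cplx$.

\begin{prop} \label{prop:Stokes}
For each primitive $\lambda$ there are holomorphic functions $\phi _\lambda ^\pm (\mu )$ in $\operatorname{Re}(k\lambda )>0$, additive in $\mu \in \Lambda$, such that $\phi ^\pm _\lambda (\mu )\sim \phi (\mu )$, $\exp (-\phi ^\pm _\lambda (\lambda ))=X_\lambda$ and
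\begin{equation}
\phi ^+_\lambda (\mu )-\phi ^-_\lambda (\mu )=\sum _{n\geq 1}\Omega (n\lambda )[n\lambda ,\mu ]X_\lambda ^n .
\label{eq:jump}
\end{equation}
If $\lambda ,\mu$ is a basis with $[\lambda ,\mu ]>0$, then $\phi ^+_\lambda -\phi ^-_\mu =O(X_\lambda X_\mu )$ in the common sector.
\end{prop}
\begin{proof}
Let $\lambda ,\mu$ be a basis. Write $\Delta =\Delta _\lambda$, $X=X_\lambda$, $y_n=\Delta _{\mu +n\lambda }$ and $(A,B,C)=(A_\lambda ,A_\mu ,A_{\lambda +\mu })$.
By Eq.(\ref{eq:Fricke}) the distinct functions $y_{n\pm 1}$ are the roots of one quadratic equation, so that $y_{n+1}+y_{n-1}=\Delta y_n-A_{\mu +(n+1)\lambda }$. Hence
\begin{equation}
y_n=T_{\lambda ,\mu }X^{-n}+T_{\lambda ,-\mu }X^n+c_n,\qquad c_0=\frac{C\Delta +2B}{\Delta ^2-4},\quad c_1=\frac{B\Delta +2C}{\Delta ^2-4},
\label{eq:yn}
\end{equation}
where $c_{n+2}=c_n$ and $T_{\lambda ,\mu }=\lim _{n\to +\infty }X^ny_n$. For every $n$ we have
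\begin{equation}
(1-X^2)T_{\lambda ,\mu }=X^{n+1}\bigl(y_{n+1}-c_{n+1}-X(y_n-c_n)\bigr).
\label{eq:T}
\end{equation}
In a given closed subsector $\operatorname{Re}k(\mu +n\lambda )>0$ for large $n$. Hence $T_{\lambda ,\mu }\sim \exp \phi (\mu )$ by Eq.(\ref{eq:asym}).
Substituting Eq.(\ref{eq:yn}) into Eq.(\ref{eq:Fricke}) gives
\begin{align}
(\Delta ^2-4)^2T_{\lambda ,\mu }T_{\lambda ,-\mu }&=(\Delta ^2-4)(\Delta ^2+A\Delta +D)+BC\Delta +B^2+C^2 \label{eq:TT}\\
&=\prod _\pm \bigl(\Delta +2\cos \pi (m_0\pm m_j)\bigr)\bigl(\Delta +2\cos \pi (m_{j'}\pm m_{j''})\bigr), \nonumber
\end{align}
that is, $T_{\lambda ,\mu }T_{\lambda ,-\mu }=F_\lambda (X)$.
Define $\phi ^\pm _\lambda (\lambda )=-\log X$, and $\phi ^\pm _\lambda (\mu )=\log T_{\lambda ,\mu }$ for the bases with $\pm [\lambda ,\mu ]>0$, choosing the branches asymptotic to $\phi$.
Since $T_{\lambda ,\mu +\lambda }=T_{\lambda ,\mu }/X$, this defines additive maps, and Eq.(\ref{eq:jump}) follows.

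For the last assertion put $Y=X_\mu$ and $Z=XYy_1$, so that $Z\to 1$.
Multiplying Eq.(\ref{eq:Fricke}) by $X^2Y^2$ we get $(Z-1)(Z-X^2-Y^2)=O(XY)$, whence $Z=1+O(XY)$.
Now Eq.(\ref{eq:T}) with $n=0$ gives $YT_{\lambda ,\mu }=1+O(XY)$, and by symmetry $XT_{\mu ,\lambda }=1+O(XY)$.
These are the required estimates at $\mu$ and at $\lambda$.
\end{proof}

\begin{lem} \label{lem:Gamma}
If $H$ is of finite-gap type, then $\Omega =0$.
Otherwise $F_\lambda \neq 1$ for every primitive $\lambda$, the group $\Gamma$ generated by the support of $\Omega$ satisfies $2\Lambda \subset \Gamma \subset \Lambda$, and $A_\lambda =0$ for all primitive $\lambda \notin \Gamma$.
\end{lem}
\begin{proof}
By Eq.(\ref{eq:TT}), $F_\lambda =1$ if and only if $A=B=C=0$ and $D=-4$. By Lemma \ref{lem:inv} this characterizes the finite-gap type.
Suppose that $F_\lambda \neq 1$, and let $d$ be the greatest common divisor of the $n$ with $\Omega (n\lambda )\neq 0$.
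Since $F_\lambda (\infty )=1$, the poles of $F_\lambda$ form a non-empty subset of $\{ \pm 1\}$. It is invariant under the $d$-th roots of unity, so $d\leq 2$.
Finally $\Omega (\lambda )=A_\lambda /|\Lambda |$.
\end{proof}

\section{Relations among the asymptotic series} \label{sec:formal}

Let $\mathcal K$ be the field of convergent Laurent series in $1/s$.
Let $H_1,\dots ,H_N$ be Heun operators with lattices $\Lambda _j$ and functions $\Omega _j$.
Let $k_j\in \mathcal K$ have a pole of order $p_j\geq 1$ at $s=\infty$, and put $p=\min p_j$.
For $\nu \in \Rat \Lambda _j$ let $\phi _j(\nu )\in \Cplx ((1/s))$ be the series (\ref{eq:phi}) of $H_j$ with $k=k_j(s)$, extended linearly. Let $q_j(\nu )\in s\Cplx [s]$ be the polar part of $\nu k_j$.

Let $\mathcal A$ be the $\mathcal K$-algebra generated by symbols $Y_j^{(r)}(\nu )$ and $Z_j(\nu )$ $(\nu \in \Lambda _j,\ r\geq 0)$, which are additive and multiplicative in $\nu$ respectively.
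For $P\in \mathcal A$ define $\hat P\in \Cplx ((1/s))$ by the substitution
\begin{equation}
Y_j^{(r)}(\nu )\mapsto (d/ds)^r\phi _j(\nu ),\qquad Z_j(\nu )\mapsto \exp \bigl(q_j(\nu )-\phi _j(\nu )\bigr),
\label{eq:subst}
\end{equation}
and let $I=\{ P:\hat P=0\}$ be the ideal of relations.

Below, $q$ always denotes a polynomial in $s\Cplx [s]$ of degree $p$, and $|q|$ is the modulus of its leading coefficient.
We say that $q$ \emph{belongs to} the direction $\theta$ if its leading term is positive for $\arg s=\theta$.
Define a $\mathcal K$-linear derivation $D_q$ of $\mathcal A$ as follows. If $q=q_j(\nu )$ with $\nu \in \Lambda _j$, then
\[
D_qY_j^{(r)}(\mu )=\Omega _j(\nu )[\nu ,\mu ]B_rZ_j(\nu ),\qquad D_qZ_j(\mu )=-Z_j(\mu )D_qY_j^{(0)}(\mu ),
\]
where $B_r$ is the differential polynomial $e^y(d/ds)^re^{-y}$ with $y^{(l)}$ replaced by $Y_j^{(l)}(\nu )$.
If there is no such $\nu$, then $D_q$ annihilates the symbols with index $j$.

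We next realize $\mathcal A$ by functions. Fix $R>0$, and for each $j$ arrange the primitive vectors of $\Lambda _j$ of length at most $R'$ anticlockwise, where $R'$ is sufficiently large.
Consecutive vectors $\lambda ,\mu$ make a small angle and span a triangle without further lattice points. Hence they form a basis, and $|\lambda +\mu |>R'$.
The directions in which the leading term of $\lambda k_j$ is positive, for some $j$ and one of these $\lambda$, cut the circle into closed arcs $S$.
Over $S$ the limiting direction of $k_j$ lies between the rays $k\lambda >0$ and $k\mu >0$ of two consecutive vectors $\lambda ,\mu$, and we set $\phi _{j,S}=\phi ^+_\lambda |_{k=k_j(s)}$.
Using $\phi _{j,S}$ in Eq.(\ref{eq:subst}) we obtain a function $P_S\sim \hat P$, holomorphic for large $s$ in a sector slightly wider than $S$.

Let the arcs $S^-$ and $S^+$ meet at $\theta _0$, with $S^+$ on the clockwise side. By Proposition \ref{prop:Stokes}, near $\theta _0$ we have
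\[
\phi _{j,S^+}(\mu )=\phi _{j,S^-}(\mu )+\sum _\nu \Omega _j(\nu )[\nu ,\mu ]e^{-\phi _{j,S^-}(\nu )}+O(e^{-(R+\varepsilon )|s|^p})
\]
for some $\varepsilon >0$. The sum is over those $\nu$ for which $q_j(\nu )$ has degree $p$, belongs to $\theta _0$ and satisfies $|q_j(\nu )|\leq R$.
This estimate may be differentiated.
For fixed $j$ these $\nu$ are parallel, so the $D_q$ belonging to $\theta _0$ annihilate $Y_j^{(r)}(\nu )$ and $Z_j(\nu )$. Therefore Taylor's formula gives
\begin{gather}
P_{S^+}-P_{S^-}=\sum _{|q|\leq R}e^{-q}(P_q)_{S^-}+O(e^{-R|s|^p}), \label{eq:Pjump}\\
P_q=\sum _{n\geq 1}\frac1{n!}\sum _{q^{(1)}+\dots +q^{(n)}=q}D_{q^{(1)}}\cdots D_{q^{(n)}}P, \label{eq:Pq}
\end{gather}
where all polynomials belong to $\theta _0$ and the sums are finite.

For a holomorphic function $f$ of finite type of order $p$ in a sector, let $\ind _\theta f=\limsup _{r\to \infty }r^{-p}\log |f(re^{\ii \theta })|$ be its indicator.
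By the Phragm\'en--Lindel\"of theorem \cite[Lecture 8]{Lev}, it is continuous or identically $-\infty$, and for small $\varepsilon >0$
\begin{equation}
2\cos (p\varepsilon )\ind _\theta f\leq \ind _{\theta -\varepsilon }f+\ind _{\theta +\varepsilon }f .
\label{eq:convex}
\end{equation}

\begin{prop} \label{prop:alien}
(i) If $P\in I$, then $\ind _\theta P_S\leq -R$ for all $S$ and $\theta \in S$.\\
(ii) We have $D_qI\subset I$ for every $q$.
\end{prop}
\begin{proof}
For $P\in I$ put $h(P)=\max _S\max _{\theta \in S}\ind _\theta P_S$.
The functions $P_S$ have the asymptotic expansion zero, and their differences are exponentially small of order $p$.
By the Ramis--Sibuya theorem \cite{Lod} they are themselves exponentially small of order $p$, that is, $h(P)<0$.
Let $h^*=\sup _{P\in I}h(P)$, and let $\rho _0>0$ be a lower bound for the $|q|$ with $D_q\neq 0$.

Assume that $h^*>-R$. Choose $P\in I$ with $h(P)=-\rho >\max (-R,h^*-\rho _0)$, and let the maximum be attained at $\theta _0\in S$.
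Since $\rho >0$, Eq.(\ref{eq:convex}) shows that $\theta _0$ is an end point of $S$. Consider Eq.(\ref{eq:Pjump}) there.
The error term and the terms with $P_q\in I$ have indicator less than $-\rho$ at $\theta _0$, hence also near $\theta _0$.
Suppose that there are terms with $P_q\notin I$, and let $\rho _1$ be the least $|q|$ among them.
Each of them is asymptotic to $e^{-q}$ times a non-zero monomial in $s$, and on all but finitely many rays one of them dominates the others.
So their sum has the indicator $-\rho _1\cos p(\theta -\theta _0)$.
The left-hand side of Eq.(\ref{eq:Pjump}) has indicator at most $-\rho$ at $\theta _0$, whence $\rho _1\geq \rho$.

Whether or not such terms occur, we conclude that $\ind _\theta (P_{S^+}-P_{S^-})\leq -\rho \cos p(\theta -\theta _0)$ near $\theta _0$.
Thus the indicator of $P_S$ is at most $-\rho$ at one of the points $\theta _0\pm \varepsilon$, and at most $-\rho \cos (p\varepsilon )$ at the other.
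Now Eq.(\ref{eq:convex}) gives $2\cos (p\varepsilon )\geq 1+\cos (p\varepsilon )$, which is absurd. This proves (i).

Let $P\in I$. If $P_q\notin I$ for some $q$ with $|q|<R$, then by the same reasoning the right-hand side of Eq.(\ref{eq:Pjump}) has indicator greater than $-R$ at $\theta _0$, contrary to (i).
Hence $P_q\in I$ for $|q|<R$.
By Eq.(\ref{eq:Pq}) and induction on $|q|$ we obtain $D_qI\subset I$ for $|q|<R$. As $R$ is arbitrary, (ii) follows.
\end{proof}

\begin{prop} \label{prop:linear}
Assume that no $H_j$ is of finite-gap type, and that the $2N$ series $\phi _j(\mu )$, with $\mu$ in a basis of $\Lambda _j$, are differentially dependent over $\mathcal K$.
Then $\phi _i(\nu _i)-\phi _j(\nu _j)$ is constant for some $i\neq j$ and some non-zero $\nu _i\in \Lambda _i$, $\nu _j\in \Lambda _j$.
\end{prop}
\begin{proof}
Let $P\in I$ be a non-zero polynomial of least degree in the symbols $Y_j^{(r)}(\mu )$, with $\mu$ in the bases. Its non-zero partial derivatives are not in $I$.
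We discard the indices which do not occur in $P$, redefine $p$ accordingly, and choose $i$ with $p_i=p$.
Write the basis of $\Lambda _i$ as $\nu _i,\mu _i$ in such a way that some $Y_i^{(r)}(\mu _i)$ occurs in $P$, and put $q=q_i(\nu _i)$.

Consider the indices $j$ for which $q=q_j(\nu _j)$ with $\nu _j\in \Rat \Lambda _j$, and put $z_j=\exp (q-\phi _j(\nu _j))$.
The relation $D_{nq}P\in I$, multiplied by $n$, reads
\begin{equation}
\sum _jn^2\Omega _j(n\nu _j)\,\ell _j(n)\,z_j^n=0\qquad (n\geq 1),
\label{eq:exppoly}
\end{equation}
where
\[
\ell _j(n)=\sum _{\mu ,r}[\nu _j,\mu ]\Bigl(\frac{\partial P}{\partial Y_j^{(r)}(\mu )}\Bigr)^{\wedge }e^{n\phi _j(\nu _j)}\frac{d^r}{ds^r}e^{-n\phi _j(\nu _j)}
\]
is a polynomial in $n$ over the field $\Cplx ((1/s))$.
A non-zero term with index $r$ has degree exactly $r$ in $n$, so $\ell _i\neq 0$.
By Eq.(\ref{eq:Omega}), each sequence $n^2\Omega _j(n\nu _j)$ is a finite linear combination of sequences $\zeta ^n$ with $\zeta \in \Cplx ^\times$; here the condition $n\nu _j\in \Lambda _j$ is expressed by roots of unity.
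For $j=i$ this sequence is non-zero by Lemma \ref{lem:Gamma}.

Over a field of characteristic zero the sequences $n^rz^n$, for distinct pairs $(r,z)$ with $z\neq 0$, are linearly independent.
Hence Eq.(\ref{eq:exppoly}) forces $z_j/z_i\in \Cplx$ for some $j\neq i$.
It remains to multiply $\nu _i$ and $\nu _j$ by a common integer.
\end{proof}

\begin{prop} \label{prop:pair}
Let $N=2$. Assume that $H_1$ is not of finite-gap type, and that $\phi _1(\lambda )-\phi _2(\lambda )$ is constant for some non-zero $\lambda \in \Lambda _1\cap \Lambda _2$.
Then $\Lambda _1\cap \Lambda _2$ has rank two, $\Omega _1=\Omega _2$, and $\Delta ^{H_1}_\nu (-k_1^2)=\Delta ^{H_2}_\nu (-k_2^2)$ for all non-zero $\nu \in \Lambda _1\cap \Lambda _2$.
\end{prop}
\begin{proof}
The difference $k_1-k_2$ has a finite limit $\ell$, and $Y_1^{(0)}(\lambda )-Y_2^{(0)}(\lambda )-\ell \lambda \in I$.
Applying the derivations $D_q$ we obtain
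\[
\Omega _1(\nu )e^{-\phi _1(\nu )}=\Omega _2(\nu )e^{-\phi _2(\nu )}\qquad (\nu \notin \Rea \lambda ),
\]
where a side is zero if $\nu$ is not in its lattice.
If $\Omega _1(\nu )\neq 0$, it follows that $\nu \in \Lambda _2$, $\phi _1(\nu )-\phi _2(\nu )=\ell \nu$ and $\Omega _1(\nu )=e^{\ell \nu }\Omega _2(\nu )$.
Comparison with $-\nu$ gives $e^{2\ell \nu }=1$.
By Lemma \ref{lem:Gamma} such $\nu$ exist in every other rational direction.
Hence $\ell =0$, the group $\Lambda _1\cap \Lambda _2$ has rank two, $\phi _1=\phi _2$ on it, and $\Omega _1=\Omega _2$ outside $\Rea \lambda$.
Repeating the argument with another $\lambda$ gives $\Omega _1=\Omega _2$.

Let $0\neq \nu \in \Lambda _1\cap \Lambda _2$ and $P=Y_1^{(0)}(\nu )-Y_2^{(0)}(\nu )\in I$, and let $q_1(\nu )$ belong to $\theta _0$.
For all large $R$, the function $\exp P_{S^+}$ at $\theta _0$ is the quotient $g=X^{H_2}_\nu (k_2)/X^{H_1}_\nu (k_1)$, which does not depend on $R$.
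By Proposition \ref{prop:alien} (i), $g-1$ decreases faster than every exponential of $k_1$ in a sector about the ray $k_1\nu >0$.
By Eq.(\ref{eq:unif}) it is a bounded holomorphic function of $k_1$ in a half-plane $\operatorname{Re}(k_1\nu )>C$.
Such a function vanishes identically, and the traces agree.
\end{proof}

\section{Classification of isospectral Heun operators} \label{sec:class}

\begin{thm} \label{thm:class}
Two Heun operators, not both of finite-gap type, are isospectral if and only if they are equivalent.
\end{thm}

One direction is Proposition \ref{prop:quad}. For the other, let $H,H'$ be isospectral, with lattices $\Lambda ,\Lambda '$.
By Proposition \ref{prop:pair} with $k_1=k_2=s$, they have the same function $\Omega$.
By Lemma \ref{lem:Gamma} neither is of finite-gap type, and both lattices lie between $\Gamma$ and $\hf \Gamma$.
It suffices to prove the following claim:

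\smallskip
\noindent \emph{If $\Lambda '\not\subset \Lambda$, then after an Euler transformation $H$ admits a quadratic transformation to a lattice contained in $\Lambda +\Lambda '$.}
\smallskip

\noindent Indeed, by applying it repeatedly to one operator or the other we reach $\Lambda =\Lambda '$, and Lemma \ref{lem:same} finishes the proof.

Put $\Lambda _0=\Lambda \cap \Lambda '$. Choose $\omega \in \Lambda '\setminus \Lambda$, and label the half-periods of $\Lambda$ so that $\omega \equiv \omega _1$. Note that $2\omega \in \Lambda _0$. There are three cases:
\begin{itemize}
\item[(I)] $\Lambda$ has index two in $\Lambda '$;
\item[(II)] $\Lambda '=\hf \Lambda$;
\item[(III)] $\Lambda _0=\Gamma$ has index two in both $\Lambda$ and $\Lambda '$, and $\hf \Lambda _0=\Lambda \cup (\omega +\Lambda )$.
\end{itemize}

\begin{lem} \label{lem:normal}
After Euler transformations the following conditions hold.\\
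(i) $H$ and $H'$ are admissible for $\Lambda _0$, and their numbers $\vartheta _i$ with respect to $\Lambda _0$ agree up to a common sign.\\
(ii) In the cases (I), (III), let $a',b'$ be the parameters of $H'$ at its two half-periods in $\hf \Lambda _0$. Then $|a'|+|b'|$ is maximal among the admissible Euler transforms of $H'$.\\
(iii) We have $m=(a+n,a-n,b+n',b-n')$ with integers $n\geq |n'|$, and each of $a,b$ is either not an integer or at least $n$.\\
(iv) In the case (II) all $m_i$ are congruent modulo $2$, and
\[
m_0=r_0+r_1+r_2+r_3,\qquad m_j=r_0+r_j-r_{j'}-r_{j''}
\]
with $2r_1,2r_2,2r_3\in \Zint _{\geq 0}$. Moreover $r_0\geq r_1+r_2+r_3$ if $m_0\in \Zint$. Consequently (iii) holds for each of the three choices of $\omega _1$.
\end{lem}
\begin{proof}
We first show that an operator with lattice $\Lambda$ can be made admissible for any $\Lambda _0$ with $\Gamma \subset \Lambda _0\subsetneq \Lambda$; the same then applies to $H'$.
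By Lemma \ref{lem:Gamma}, with a temporary labelling we have $A_2=A_3=0$ and $\Lambda _0\subset 2\omega _1\Zint +2\Lambda$.
In the coordinates (\ref{eq:t}),
\[
A_2+A_3=16\prod _r\cos \pi t_r,\qquad A_2-A_3=16\prod _r\sin \pi t_r .
\]
So one $t_r$ is half-odd and another is an integer. Moving them to the positions $3,4$ makes $m_2,m_3$ half-odd.
If $\Lambda _0=2\Lambda$, then also $\vartheta _0\vartheta _1=A_1=0$, and changing the signs of $t_2,t_4$ if necessary makes $m_1$ half-odd.
We may therefore fix an admissible $H'$ which satisfies (ii).

In the case (I), Lemma \ref{lem:inv} allows us to take $m\in (a',a',b',b')+L$. Then (i) holds and $t_2,t_4\in \Zint$.

In the case (III) make $H$ admissible.
With a suitable labelling of the half-periods of $\Lambda _0$, the numbers $\vartheta _i$ of the two operators have the forms $(\alpha ,\alpha ,\beta ,\beta )$ and $(\alpha ',\beta ',\alpha ',\beta ')$.
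Equality of the $A_j$ means $(\alpha ^2+\beta ^2,2\alpha \beta ,2\alpha \beta )=(2\alpha '\beta ',\alpha '^2+\beta '^2,2\alpha '\beta ')$.
Hence $\alpha =\beta$ and $\alpha '=\beta '=\pm \alpha$, which gives (i).
Returning to $\Lambda$, we have $\cos \pi m_0=\cos \pi m_1$, and $m_2,m_3$ are half-odd. After sign changes of $m_1,m_3$ we again have $t_2,t_4\in \Zint$.

In both cases we permute the integral coordinates among $t_1,\dots ,t_4$, so that $t_4$ and $t_2$ have the smallest and the second smallest modulus, and we adjust the signs.
This gives (iii) with $t=(a,n,b,n')$, and it changes the numbers $\cos \pi m_i$ at most by a common sign.

In the case (II) take $m\in (a',a',a',a')+L$, where $a'$ is the parameter of $H'$ at $0$.
Then $r_j\pm r_{j'}\in \Zint$. The reflection $r_j\mapsto -r_j$ belongs to $W$ and moves $m$ by an element of $L$, so we may assume $r_j\geq 0$.
If $m_0\in \Zint$, then $Wm\subset L$, and we choose the representative with $t_1\geq t_3\geq t_2\geq |t_4|$.
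Since $t=(r_0+r_1,r_2+r_3,r_0-r_1,r_2-r_3)$, this gives (iv).
\end{proof}

By an \emph{intertwiner} we mean a non-zero differential operator $J$ with $\Lambda _0$-elliptic coefficients such that $JH=H'J$. Its leading coefficient is constant.

\begin{lem} \label{lem:J}
Intertwiners exist. Let $J$ be a monic one of least order $d$.
Then every intertwiner is of the form $Jp(H)$ with a polynomial $p$.
The operator $J$ has parity $(-1)^d$ under $x\mapsto -x$, and for no $E$ does it annihilate all solutions of $Hf=Ef$.
\end{lem}
\begin{proof}
A reducible representation with given local traces allows only finitely many values of $\Delta _\lambda$, so the monodromy is irreducible for $E$ outside a discrete set.
For such $E$, Lemma \ref{lem:normal} (i) shows that the two representations are conjugate up to a common sign of the four generators. This sign disappears on the punctured torus.
Hence there is a map $f\mapsto F(x)f+G(x)f_x$ between the spaces of solutions, where $F,G$ are $\Lambda _0$-elliptic.
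The orders of their poles are bounded in terms of the exponents alone.
The conditions on $(F,G)$ thus form a finite linear system whose coefficients are polynomials in $E$.
It has a non-zero solution for infinitely many $E$, so it has one which is polynomial in $E$.
Replacing $E$ by $H$, acting first, gives an intertwiner.

If $J_1,J_2$ are intertwiners and $J_1^*$ is the formal adjoint, then $J_1^*J_2$ commutes with $H$.
No operator of odd order commutes with $H$ unless all $m_i$ are half-odd (see \cite[Theorem 7.1]{Tak}).
So the orders of all intertwiners have the same parity, and successive subtraction of multiples of $JH^l$ gives the form $Jp(H)$.
This applies in particular to the image of $J$ under $x\mapsto -x$.
If $J$ annihilated all solutions for some $E$, it would be $J_1(H-E)$ with an intertwiner $J_1$ of smaller order.
\end{proof}

By Lemma \ref{lem:normal} (iii), $H$ has the invariant spaces
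\begin{equation}
V_\pm =V_{(\frac12-m_0,\ \frac12+m_1,\ \frac12\mp m_2,\ \frac12\pm m_3)},\qquad \dim V_\pm =n\pm n' .
\label{eq:Vpm}
\end{equation}

\begin{prop} \label{prop:key}
Each of the spaces $V_\pm$ is either zero, or two-dimensional with a single eigenline. In the case (II) this holds for a suitable choice of $\omega _1$.
\end{prop}

The proof is given in the appendix. We now deduce the claim, and with it Theorem \ref{thm:class}.
The pair $(n,n')$ is $(0,0)$, $(1,\pm 1)$ or $(2,0)$. If $n>0$, then $ab\neq 0$ by Lemma \ref{lem:normal} (iii).
For $(0,0)$ the transformation (Q0) applies.
The substitution $(b,n')\mapsto (-b,-n')$ fixes $H$ and exchanges $V_+$ with $V_-$, so $(1,-1)$ reduces to $(1,1)$.
For $(1,1)$, Eq.(\ref{eq:disc}) for $V_+$ is the condition in (Q1).
For $(2,0)$, Eq.(\ref{eq:disc}) for $V_\pm$ reads
\[
4h_1+(a\pm b)^2h_2+(a\mp b)^2h_3=0 .
\]
Subtraction gives $h_2=h_3$, that is, $e_1=0$. Then $h_2=-2h_1$ and $a^2+b^2=1$, so that (Q2) applies. \qed

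\section{Relations among the monodromy traces} \label{sec:main}

For $\kappa \in \Cplx ^\times$ let $H^\kappa$ be the Heun operator with lattice $\kappa \Lambda$ and potential $\kappa ^{-2}u(x/\kappa )$. Its traces are given by $\Delta ^{H^\kappa }_{\kappa \lambda }(\kappa ^{-2}E)=\Delta ^H_\lambda (E)$.
Functions are called \emph{differentially dependent} over a field if they and their derivatives of all orders are algebraically dependent over it.

\begin{thm}[Main theorem] \label{thm:main}
Let $H_1,\dots ,H_N$ be Heun operators, and let $\lambda _j,\mu _j$ be a basis of the lattice of $H_j$.
Let $E_1,\dots ,E_N$ be non-constant meromorphic functions on a compact connected Riemann surface $\mathcal X$.
The $2N$ functions
\begin{equation}
\Delta ^{H_j}_{\lambda _j}(E_j),\quad \Delta ^{H_j}_{\mu _j}(E_j)\qquad (j=1,\dots ,N)
\label{eq:traces}
\end{equation}
are differentially dependent over $\Cplx (\mathcal X)$ if and only if one of the following holds.\\
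(a) Some $H_j$ is of finite-gap type.\\
(b) For some $i\neq j$ there are $\kappa \in \Cplx ^\times$ and $c\in \Cplx$ such that $E_i=\kappa ^{-2}E_j+c$ and $H_i$ is equivalent to $H_j^\kappa +c$.\\
In the case (b) the functions (\ref{eq:traces}) are even algebraically dependent over $\Cplx$.
\end{thm}
\begin{proof}
In the case (a), Proposition \ref{prop:fg} gives $Q\cdot (d\Delta _\lambda /dE)^2=C_\lambda ^2\,(4-\Delta _\lambda ^2)$.
In the case (b), Proposition \ref{prop:quad} gives a non-constant trace which is algebraic over the pair with index $i$ and over the pair with index $j$. These four functions are therefore algebraically dependent.

Conversely, assume that the functions are differentially dependent and that (a) fails. We may assume that no index can be omitted.
Take a pole of $E_1$, and write a local coordinate there as $s^{-2}$.
The traces for which $E_j$ is finite at this point belong to $\mathcal K$, and by minimality they are differentially independent over $\Cplx (\mathcal X)$.
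So the remaining traces are differentially dependent over $\mathcal K$, and for them $k_j=\sqrt{-E_j}\in \mathcal K$ has a pole.
The logarithms of these traces are dependent too, because a function and its logarithm are differentially algebraic over each other.
In a narrow sector in general position, and for suitable signs of the basis vectors, the logarithms have the asymptotic expansions $\phi _j(\lambda _j),\phi _j(\mu _j)$.
Hence these series are differentially dependent, and Proposition \ref{prop:linear} provides $i,j,\nu _i,\nu _j$.

Replace $(H_j,E_j,k_j)$ by $(H_j^\kappa ,\kappa ^{-2}E_j,\kappa ^{-1}k_j)$ with $\kappa =\nu _i/\nu _j$.
By Proposition \ref{prop:pair} and analytic continuation, $\Lambda _i\cap \Lambda _j$ has rank two and
\begin{equation}
\Delta ^{H_i}_\nu (E_i)=\Delta ^{H_j}_\nu (E_j)\qquad (0\neq \nu \in \Lambda _i\cap \Lambda _j)
\label{eq:global}
\end{equation}
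on $\mathcal X$. The essential singularities of the two sides agree, so $E_i$ and $E_j$ have the same poles.
At any of these poles, take logarithms in Eq.(\ref{eq:global}) along a general ray, for two independent vectors $\nu$.
For a suitable sign of $k_j$ we obtain $\nu (k_i-k_j)\in 2\pi \ii \,\Zint +O(1/k_i)$ for both vectors.
Hence $k_i-k_j=O(1/k_i)$, and $E_i-E_j$ has no pole there.
Thus $E_i-E_j$ is a constant $c$, and $H_i$ is isospectral to $H_j+c$.
Theorem \ref{thm:class} gives (b).
\end{proof}

In particular, if no $H_j$ is of finite-gap type, then algebraic dependence of the functions (\ref{eq:traces}) is also equivalent to (b).
For a common accessory parameter we can include the finite-gap type.
We call $H$ \emph{trivial} if $m\in W(\hf ,\hf ,\hf ,\hf )$, that is, if it is an Euler transform of an operator with constant potential.

\begin{thm} \label{thm:alg}
Let $H_1,\dots ,H_N$ be Heun operators, at most one of which is trivial.
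The entire functions $\Delta ^{H_j}_{\lambda _j},\Delta ^{H_j}_{\mu _j}$ $(j=1,\dots ,N)$ are algebraically dependent over $\Cplx (E)$ if and only if two of the operators are isospectral.
\end{thm}
\begin{proof}
Isospectrality implies dependence as in the preceding proof. Assume that the functions are dependent and that no two operators are isospectral.
The traces of the operators which are not of finite-gap type are differentially independent by Theorem \ref{thm:main}. They remain so over the differentially algebraic extension generated by the other traces.
We may therefore assume that all $H_j$ are of finite-gap type.

Let $\mathcal C_j$ be the smooth compact model of the curve $w^2=-Q_j(E)$.
By Proposition \ref{prop:fg}, $\theta _j(\lambda )=-d\log X^{H_j}_\lambda$ is a meromorphic differential on $\mathcal C_j$, odd in $w$.
Its expansion at the point $\infty$ is $d\phi (\lambda )$, so it is additive in $\lambda$ and has the principal part $\lambda \,dk$.
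The identity $X-X^{-1}=d\Delta /d\log X$ shows that $X^{H_j}_\lambda$ is single-valued on $\mathcal C_j\setminus \{ \infty \}$, where it is holomorphic and has no zeros.
Hence $\theta _j(\lambda )$ has no other pole, and its periods lie in $2\pi \ii \,\Zint$.

By the Kolchin--Ostrowski theorem \cite{Kol}, algebraically dependent functions with algebraic logarithmic derivatives have a non-trivial monomial which is algebraic.
So $\sum _j\theta _j(\nu _j)$ is the logarithmic differential of an algebraic function, for some $\nu _j\in \Lambda _j$ which are not all zero.
The sum has no residues, and hence it vanishes.
Square roots of polynomials with distinct square-free parts are linearly independent over $\Cplx (E)$. Therefore $\mathcal C_i=\mathcal C_j$ as coverings of the $E$-line for some $i\neq j$.

If this curve has genus zero, then $\theta _i(\lambda )=\lambda \,d\sqrt{k^2+\mathrm{const}}$, and Eq.(\ref{eq:phi}) gives $m_0^2+\dots +m_3^2=1$.
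For the finite-gap type this means that $H_i$ is trivial. The same holds for $H_j$, contrary to the assumption.
If the genus is positive, let $v\neq 0$ be the vector of the values at $\infty$, in the coordinate $1/k$, of a basis of holomorphic differentials.
By Riemann's bilinear relations $\lambda v$ is in the period lattice of $\mathcal C_i$ for all $\lambda \in \Lambda _i+\Lambda _j$.
So $\Lambda _i+\Lambda _j$ is discrete and $\Lambda _i\cap \Lambda _j$ has rank two.
For $\lambda$ in the intersection, $\theta _i(\lambda )-\theta _j(\lambda )$ is holomorphic with imaginary periods, hence zero.
By Eq.(\ref{eq:asym}) the multipliers agree, and $H_i$ and $H_j$ are isospectral. This is a contradiction.
\end{proof}

The restriction on trivial operators is necessary, since two different lattices may have a vector in common.
Combining Theorem \ref{thm:alg} with Lemma \ref{lem:same}, we see that on a fixed torus Proposition \ref{prop:Tak} is the only source of algebraic relations.

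\begin{cor}
Fix $\Lambda$ and $c$, and let $m$ run over representatives of $\Cplx ^4/W$. Then all the functions $\Delta _{2\omega _1}$, $\Delta _{2\omega _3}$ so obtained are algebraically independent over $\Cplx (E)$.
\end{cor}

\section{Summary and concluding remarks}

We have shown that an algebraic differential relation among the basic monodromy traces of Heun equations requires either an equation of finite-gap type or an isospectral pair.
Outside the finite-gap type, isospectrality is generated by Euler's transformation and the quadratic transformations (Q0), (Q1), (Q2).

We have not obtained an explicit list of the isospectral pairs of finite-gap type with different lattices, and Theorem \ref{thm:class} does not extend to them as it stands.
For example, if $g_2=0$, the formulae in \cite[Section 7]{Tak} show that the potential $6\wp (x)$ for $\Lambda$ is isospectral to the potential $2\wp (x)$ for the lattice $\Lambda /\sqrt{-3}$, which contains $\Lambda$ with index three.

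\appendix

\section{Local expansions and the proof of Proposition \ref{prop:key}}

Let $y=x-x_0$, where $x_0$ is a half-period of a Heun operator with parameter $\pm m$.
A germ is called \emph{pure} of exponent $e$ if it is $y^e$ times an even power series with non-zero constant term.
If the sign is chosen so that $m\notin \Zint _{<0}$, there is a unique solution $f(E)=y^{1/2+m}(1+O(y^2))$ which is pure, and its coefficients are polynomials in $E$.
A germ which is annihilated by a non-zero polynomial in the operator is called a generalized eigenfunction. It is called \emph{principal} if it is $y^{1/2+m}$ times an even power series.
We use four elementary facts.

\smallskip
(L1) The operator maps a pure germ of exponent $e\neq \hf \pm m$ to one of exponent $e-2$. Hence the exponent of a pure generalized eigenfunction lies in $\hf \pm m+2\Zint _{\geq 0}$.

(L2) The principal solutions for a given $E$ form a line. Hence the principal germs are the linear combinations of the $\partial _E^lf(E_0)$, and a finite-dimensional invariant space of them is determined by its characteristic polynomial.

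(L3) Suppose that a non-zero operator of order $d$, with parity $(-1)^d$ about $x_0$, intertwines two Heun operators.
Then it maps $f(E)$ to $\alpha (E)g(E)$, where $\alpha$ is a non-zero polynomial and $g(E)$ is the principal solution of the second operator, for a parameter $m'\notin \Zint _{<0}$ with $m'\equiv m+d$ modulo $2$.
Indeed, let $\alpha$ be the lowest coefficient of the image which does not vanish identically.
Its exponent $\hf +m'$ is a local exponent, and for $m'\in \Zint _{<0}$ a pure solution with this exponent exists only for finitely many $E$.
In particular principal germs are mapped to principal germs.

(L4) If a solution has an odd elliptic logarithmic derivative, then the sum of its exponents at the four half-periods lies in $2\Zint _{\leq 0}$. This is the residue theorem, since the other zeros occur in pairs.
\smallskip

We keep the notation of section \ref{sec:class} and write $\tilde F(x)=F(x+\omega )$, also for operators. Thus $\tilde H'=H'$.
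By Lemma \ref{lem:normal} (iii) no $m_i$ is a negative integer.
Let $f_0,f_1$ be the principal solutions of $H$ at $0,\omega$, and let $\alpha _0,\alpha _1$ be the polynomials which (L3) attaches to $J$ at these points.
The space $V_+$ is principal at $\omega _1,\omega _3$, and $V_-$ is principal at $\omega _1,\omega _2$.
Let $P_\pm$ be the characteristic polynomial of $H$ on $V_\pm$, and put $U_\pm =JV_\pm$.

\begin{lem} \label{lem:square}
We have $P_\pm =p_\pm ^2$ with coprime monic polynomials $p_\pm$, and $\alpha _1=\mathrm{const}\cdot p_+p_-\alpha _0$.
The characteristic polynomial of $H'$ on $U_\pm$ is $p_\pm$.
\end{lem}
\begin{proof}
The exponents of $V_+$ at $\omega _2$ are $\hf -m_2+2l$ with $l<n+n'$, and $m_2=b+n'$ is either not an integer or at least $n+n'$.
So no non-zero element of $V_+$ is principal at $\omega _2$, and $V_+\cap V_-=0$.
By (L2) at $\omega _1$, the polynomials $P_+,P_-$ are coprime.
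In the same way no non-zero element of $V_+$ or of $V_-$ is principal at $0$.

The Wronskian of $M$ pure germs has exponent at least the sum of their exponents minus $M(M-1)/2$.
For $V_+\oplus V_-$ these lower bounds at $0,\omega _1,\omega _2,\omega _3$ are $-2na$, $2na$, $-2n'b$, $2n'b$.
Their sum is zero, so by the residue theorem they are attained and the Wronskian has no other zeros.
By Eq.(\ref{eq:Crum}), the monic operator $K$ of order $2n$ with kernel $V_+\oplus V_-$ satisfies $KH=\tilde HK$. It is even, because its kernel is stable under $x\mapsto -x$.

Lemma \ref{lem:J} now gives $\tilde JK=Jp(H)$ with $p$ monic of degree $n$.
By (L3) we have $Kf_0=\kappa _0\tilde f_1$ and $Kf_1=\kappa _1\tilde f_0$ with polynomials $\kappa _0,\kappa _1$, where the points $0$ and $2\omega$ are identified. Hence
\[
\kappa _0\alpha _1=p\alpha _0,\qquad \kappa _1\alpha _0=p\alpha _1,\qquad \kappa _0\kappa _1=p^2 .
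\]
Since $K$ annihilates $V_\pm$, (L2) shows that $\kappa _1$ is divisible by $P_+P_-$, which has degree $2n$.
Therefore $\kappa _0$ is constant and $P_+P_-=p^2$. This gives the first two assertions.

At a zero $E_0$ of $p$, the solution $f_1(E_0)$ lies in $V_+$ or $V_-$, so it is independent of $f_0(E_0)$.
As $\alpha _1(E_0)=0$, Lemma \ref{lem:J} gives $\alpha _0(E_0)\neq 0$.
Thus the order of $\alpha _1$ at each zero of $P_\pm$ is half the order of $P_\pm$, and the last assertion follows from (L2).
\end{proof}

The logarithmic derivatives of the non-zero elements of $U_\pm$ are odd $\Lambda _0$-elliptic functions, and the quotient of two such elements is an even $\Lambda _0$-elliptic function.
For each $x_0\in \hf \Lambda _0$, the space $U_\pm$ is principal at $x_0$ or at $x_0+\omega$.

\begin{lem} \label{lem:v}
If $\psi \in U_\pm$ is an eigenfunction and $v=\psi _x/\psi$, then $\tilde v\neq v$.
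\end{lem}
\begin{proof}
Assume $\tilde v=v$. The exponents of $\psi$ at $0$ and $\omega$ are congruent to $\hf -m_0+d$ and $\hf +m_1+d$ modulo $2$, so $a\in \Zint$.
In the cases (I), (II) we obtain $b\in \Zint$ in the same way.
Hence all parameters of $H'$ on $\hf \Lambda _0$ are integers, and $\psi$ is principal at every point of $\hf \Lambda _0\supset \Lambda '$.
By uniqueness of the principal solution, $v$ is $\Lambda '$-periodic.

By (L4) we have $\hf \sum m_i'\in \Zint _{<0}$, where the integral parameters are taken non-negative and the half-odd ones have suitable signs.
In the case (II) this is impossible, because exactly three parameters are half-odd.
In the other cases the reflection (\ref{eq:Euler}) increases $a'$ and $b'$ and keeps the other two parameters half-odd. This contradicts Lemma \ref{lem:normal} (ii).
\end{proof}

\begin{lem} \label{lem:one}
Let $\Lambda _1\supset \Lambda _0$ be a sublattice of index two in $\Lambda '$ with $\omega \notin \Lambda _1$.
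Let $U$ be an $H'$-invariant subspace of $U_+$ or $U_-$ on which the logarithmic derivatives and the quotients are $\Lambda _1$-periodic. Then $\dim U\leq 1$.
\end{lem}
\begin{proof}
Otherwise there are independent $\psi _1,\psi _2\in U$ with $H'\psi _1=E_1\psi _1$ and $H'\psi _2=E_2\psi _2+\varepsilon \psi _1$.
Put $v=(\psi _1)_x/\psi _1$ and $\chi =\psi _2/\psi _1$.
By Lemma \ref{lem:v} the Wronskian $\psi _1\tilde \psi _1(\tilde v-v)$ is a non-zero constant.
So the elliptic function $\Xi =(\tilde \chi -\chi )/(\tilde v-v)$ is locally a constant multiple of $\psi _1\tilde \psi _2-\psi _2\tilde \psi _1$.
It is holomorphic outside $\hf \Lambda '$. We show that it vanishes at every $x_0\in \hf \Lambda '$. Let $m'$ be the parameter of $H'$ there.

Suppose that $x_0\in \hf \Lambda _1$. Then $\psi _1,\psi _2$ are pure with exponents congruent modulo $2$, and so are $\tilde \psi _1,\tilde \psi _2$.
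If $m'\notin \Zint$, the independent solutions $\psi _1,\tilde \psi _1$ have the two exponents $\hf \pm m'$. By (L1) the exponents of $\psi _2,\tilde \psi _2$ exceed those of $\psi _1,\tilde \psi _1$ by non-negative integers.
If $m'\in \Zint$, then $x_0\in \hf \Lambda _0$. One of the two pairs is principal, and the other has exponents at least $\hf -|m'|$.
In both cases $\Xi =O(y)$.

Suppose that $x_0\notin \hf \Lambda _1$. Then $m'$ is half-odd and $2x_0+\omega \in \Lambda _1$.
As $v$ is odd and $\chi$ is even, $\tilde \psi _l(x_0+y)=C\psi _l(x_0-y)$ with the same constant $C$ for $l=1,2$.
Hence $\Xi$ is a combination of products of the even part of one $\psi _l$ and the odd part of the other.
These parts are generalized eigenfunctions, and (L1) again gives $\Xi =O(y)$.

Therefore $\Xi =0$ and $\tilde \chi =\chi$.
Subtracting the equation $-\chi _{xx}-2v\chi _x=(E_2-E_1)\chi +\varepsilon$ from its translate gives $(\tilde v-v)\chi _x=0$.
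So $\chi$ is constant, which is a contradiction.
\end{proof}

By Lemma \ref{lem:square} and (L2), Proposition \ref{prop:key} follows from $\deg p_\pm \leq 1$.
In the cases (I) and (III) this is Lemma \ref{lem:one} with $\Lambda _1=\Lambda _0$.

We turn to the case (II), where $\deg p_+=r_2$ and $\deg p_-=r_3$.
The $m_i$ are congruent modulo $2$, so (L3) selects the same sign of the parameter $a'$ of $H'$ at all points of $\Lambda '$.
The space $U_+$ is principal at $\omega _1$ and $\omega _3$. By (L2) it is therefore preserved by the translation by $\omega _2$ along any path.
The square of this translation acts on $U_+$ as a non-zero scalar.
Hence $U_+$ is the sum of two eigenspaces of the translation, and Lemma \ref{lem:one} with $\Lambda _1=\Lambda +\Zint \omega _2$ applies to each of them.
So $r_2\leq 2$, and by symmetry $r_1,r_2,r_3\in \{ 0,1,2\}$.
It remains to show that at most one $r_j$ equals $2$, for we can then choose the labelling so that $r_2,r_3\leq 1$.

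We first prove that $a'^2=r_0^2$.
Let $V_j$ be the space of dimension $2r_j$ among the spaces (\ref{eq:Vpm}) for the three labellings, and let $p_j^2$ be its characteristic polynomial.
Let $\alpha _i$ be the polynomial attached to $J$ at $\omega _i$.
By Lemma \ref{lem:square} the $p_j$ are pairwise coprime and $\alpha _j=\mathrm{const}\cdot p_{j'}p_{j''}\alpha _0$.

If $\alpha _0(E_0)=0$, then all $\alpha _i$ vanish at $E_0$.
By Lemma \ref{lem:J}, the solutions of $Hf=E_0f$ annihilated by $J$ form a line. It is stable under the monodromy and under $x\mapsto -x$, and it is principal at all half-periods.
Then (L4) gives $2r_0\in \Zint _{<0}$.
Since $m_i\equiv r_0$ modulo $\Zint$, either $H$ is of finite-gap type or Lemma \ref{lem:normal} (iv) is violated. Hence $\alpha _0$ is constant.

The operator $J^*J$ commutes with $H$, so $J^*J=\Pi (H)$ with $\deg \Pi =d$.
The operator $J^*$ intertwines $H'$ with $H$ and has the least possible order, and the polynomials attached to it are $\Pi /\alpha _i$. Thus $p_1p_2p_3$ divides $\Pi$.
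At a zero of the quotient all $\Pi /\alpha _i$ would vanish.
As before we would get a solution for $H'$ which is principal at all points of $\Lambda '$, and its logarithmic derivative would be odd and $\Lambda '$-elliptic.
By (L4), $a'$ would be half-odd and $H'$ would be of finite-gap type. Hence $d=r_1+r_2+r_3$.

It follows that $\ker J$ is the sum of the $r_j$-dimensional spaces $\ker J\cap V_j$.
Its non-zero elements are pure at $0$ with exponents in $\hf -m_0+2\Zint _{\geq 0}$, and none of them is principal, because $\alpha _0$ is constant.
By (L1) the exponents which occur are $\hf -m_0+2l$ $(0\leq l<d)$.
The Wronskian therefore has the exponent $d^2/2-dm_0$ at $0$, and Eq.(\ref{eq:Crum}) gives $a'^2=(m_0-d)^2=r_0^2$.

Finally, write the potential of $H'$ as $c'+4u_1(2x)$, where $u_1$ is the potential (\ref{eq:H}) for $\Lambda$ with constant zero and parameters $(a',m_1',m_2',m_3')$. The $m_j'$ are half-odd.
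By Eq.(\ref{eq:phi}) we have $c=c'$, $\langle u-c\rangle =4\langle u_1\rangle$ and $\langle (u-c)^2\rangle =16\langle u_1^2\rangle$.
Since $a'^2=r_0^2$, the first relation between periods becomes
\[
r_1^2+r_2^2+r_3^2=\gamma _1'+\gamma _2'+\gamma _3',\qquad \gamma _j'=m_j'^2-\tfrac14\in \{ 0,2,6,12,\dots \} .
\]
By Eq.(\ref{eq:u2}), the second says that the invariants (\ref{eq:quartic}) of $u$ are $16$ times those of $u_1$.
As $a'$ is not half-odd, $r_j=r_{j'}$ implies $\gamma _j'=\gamma _{j'}'$.
If $r_1=r_2=2$, we obtain $8+r_3^2=2\gamma _1'+\gamma _3'$, with $\gamma _1'=\gamma _3'$ when $r_3=2$.
This has no solution for $r_3=0,1,2$, and the proof of Proposition \ref{prop:key} is complete. \qed

\end{document}
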